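\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\title{Varieties without flexes satisfying a Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\mathbb P^N$ be a smooth variety of dimension $n\ge2$
satisfying a Laplace equation of order $m\ge 2$. For $k\ge m$, its $k$th
osculating spaces have dimension at most
$\binom{n+k}n-\binom{n+k-m}n-1$. We prove that if $N$ equals this bound
and every $k$th osculating space is $\mathbb P^N$, then $X$ is
$\mathbb P^n$, embedded by the forms of degree $k$ that are killed by an
operator with constant coefficients. This extends the characterization of
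Veronese varieties by Fulton, Kleiman, Piene and Tai. It also completes the
classification of the surfaces in $\mathbb P^N$, $N\ge4$, that satisfy a
second order Laplace equation and have no flexes. For odd $N$ they are the
balanced rational normal scrolls, and for even $N$ they are the planes
embedded by harmonic polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, embedded in
$\mathbb P^N=\mathbb P(V)$ by a space $V$ of sections of a line bundle
$\mathcal L$. Taylor expansion up to order $k$ defines a map
$j_k\colon V_X=V\otimes\mathcal O_X\to\mathcal P^k_X(\mathcal L)$ to the
bundle of principal parts. Its image at $x$ determines the osculating space
$\Osc^k_x(X)\subseteq\mathbb P^N$, of dimension $\rk j_{k,x}-1$. A
\emph{flex} is a point where some $j_k$ has less than its generic rank.

The model for results on varieties without flexes is the theorem of Fulton,
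Kleiman, Piene and Tai \cite{FKPT} (see also \cite{So}): if
$N+1=\binom{n+k}n$ and $\Osc^k_x(X)=\mathbb P^N$ for every $x$, then $X$ is
the $k$th Veronese variety. It says nothing about varieties that satisfy a
\emph{Laplace equation} of order $m\le k$, that is, a linear differential
equation that holds for all sections in $V$. For these the rank of $j_k$ is
at most $\binom{n+k}n-\binom{n+k-m}n$.

The case that has received most attention is that of surfaces with an
equation of order two, for which $\dim\Osc^k_x(X)\le2k$. Following Shifrin's
work in $\mathbb P^5$ \cite{Sh}, Piene and Tai \cite{PT} conjectured that a
surface attaining this bound everywhere, for all $k\le(N-1)/2$, is a rational
normal scroll, balanced if $N$ is odd and semibalanced if $N$ is even. The
odd case was proved by Ballico, Piene and Tai \cite{BPT}. The even case is
false \cite{L,LM}, and this left the problem of finding a correct
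characterization in even dimension. In higher dimension, classifications are
known when the structure of $X$ is prescribed, for instance for certain toric
threefolds \cite{Pe} and for scrolls over curves \cite{LMP}.

Our main result, Theorem \ref{main}, is the analogue of the theorem of
\cite{FKPT} in the presence of a Laplace equation. It holds for all $n\ge2$
and $k\ge m\ge2$, with no assumption on the structure of $X$ or on the type
of the equation. If
\[
\textstyle N+1=\binom{n+k}n-\binom{n+k-m}n
\]
and $\Osc^k_x(X)=\mathbb P^N$ for every $x$, then
$(X,\mathcal L)=(\mathbb P^n,\mathcal O(k))$ and the equation has constant
coefficients. For surfaces this gives an even-dimensional counterpart of
\cite{BPT}. When $N=2k$ and the condition of Piene and Tai is imposed up to
order $k$, exactly one surface remains, and it is not a scroll (Theorem
\ref{surfaces}). We do not classify the surfaces in $\mathbb P^{2k}$ that
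satisfy the condition only up to order $k-1$; we show that they include
non-scrolls of unbounded degree.

In the situation of \cite{FKPT} the bundle $\mathcal P^k_X(\mathcal L)$ is
trivial, and its first Chern class shows at once that $X$ is Fano. Here the
first Chern class only determines the line bundle in which the equation takes
its values, so we use the second. In Section \ref{laplace} we show that $V_X$
is the bundle of $k$-jets of solutions of the equation, and we derive an
identity for $c_2(X)$. (For scrolls, the Chern classes of the corresponding
bundles of jets were used in \cite{LMP,LMP2}.) In Section \ref{slopes} we
bound the slopes of the subsheaves of the Atiyah algebra of $\mathcal L$. In
Section \ref{proof} this bound gives an inequality for $c_2(X)$ that
contradicts the identity unless $X=\mathbb P^n$. The passage from slopes to
$c_2$ is Miyaoka's \cite{Mi}; H\"oring \cite{Ho} applied it to twisted
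cotangent bundles. The last two sections are about equations of order two.

\section{Laplace equations}\label{laplace}

Set $r_i=\binom{n+i}n$ for $i\ge0$ and $r_i=0$ for $i<0$. We write $T$ and
$\Omega$ for the tangent and cotangent bundles of $X$, $K$ for the canonical
class, and $L=c_1(\mathcal L)$. We view $S^i\Omega_x$ as the space of forms
of degree $i$ on $T_x$, and let $\Sym T_x$ act on these forms by
differentiation. For $\sigma\in S^mT_x$, the map
$\sigma\colon S^i\Omega_x\to S^{i-m}\Omega_x$ is the transpose of
multiplication by $\sigma$. So it is surjective if $\sigma\ne0$, and its
kernel is dual to the part of degree $i$ of $\Sym T_x/(\sigma)$.

Let $F_{i,x}\subseteq S^i\Omega_x\otimes\mathcal L_x$ be the space of
$i$-jets of the sections in $V$ that vanish to order at least $i$ at $x$.
Then $\rk j_{k,x}=\sum_{i\le k}\dim F_{i,x}$. We say that $X$
\emph{satisfies a Laplace equation of order $m$} if, on some nonempty open
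set, $V$ is killed by a linear differential operator
$\mathcal L\to\mathcal O_X$ of order exactly $m$.

\begin{lem}\label{bound}
Suppose that $X$ satisfies a Laplace equation of order $m$, with symbol
$\sigma$. Then $\rk j_{k,x}\le r_k-r_{k-m}$ for all $x$. If equality holds at
a general point $x$, then $F_{i,x}$ is the kernel of $\sigma_x$ on
$S^i\Omega_x\otimes\mathcal L_x$ for every $i\le k$.
\end{lem}

\begin{proof}
Let $D$ be the operator. If $s$ vanishes to order at least $i$ at $x$, with
$i$-jet $\varphi$, then the term of degree $i-m$ of $Ds$ is
$\sigma_x\cdot\varphi$. Hence $F_{i,x}\subseteq\ker\sigma_x$, and for general
$x$ we get $\dim F_{i,x}\le\dim S^i\Omega_x-\dim S^{i-m}\Omega_x$. Add these
inequalities for $i\le k$, and use semicontinuity.
\end{proof}

\noindent{\it Example 1.} Let $\mathbb P^n=\mathbb P(U)$, so that its points
are the classes $[\ell]$ of nonzero vectors in $U^\vee$. Take $k\ge m\ge2$
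and a nonzero $q\in S^mU^\vee$, and set
\[
V_q=\{f\in S^kU : q(\partial)f=0\}.
\]
This space is dual to $R_k$, where $R=\Sym U^\vee/(q)$, so it has dimension
$r_k-r_{k-m}$. It defines the map $[\ell]\mapsto[\ell^k]$, with $\ell^k$
taken in $R_k$. This map is an embedding unless $q$ divides a nonzero form of
type $\ell^{k-1}\ell'$ or $\ell^k-\ell'^k$. When it is an embedding, we call
its image $X_{q,k}$. For $i\le k$, the $i$th osculating space at $[\ell]$
corresponds to the subspace $\ell^{k-i}R_i$ of $R_k$. In particular every
$k$th osculating space is the whole ambient space.

If $q$ has no linear factor, then the map is an embedding and no nonzero
$\ell$ is a zero divisor in $R$. So $X_{q,k}$ has no flexes. If $\ell$
divides $q$, then the rank of $j_{k-1}$ drops at $[\ell]$.

\medskip
\noindent{\it Example 2.} A Laplace equation does not by itself force $X$ to
be uniruled. Fix $d\ge2$ and distinct numbers $a_0,\dots,a_N$. The points of
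$\mathbb P^N$ such that $x_i^d=g(a_i)$ for all $i$, for some polynomial $g$
of degree at most $2$, form a smooth complete intersection surface. It is of
general type if $d(N-2)>N+1$. It has the local parametrization
$x_i=\big((s-a_i)(t-a_i)\big)^{1/d}$, and all these functions satisfy
$d(s-t)f_{st}=f_t-f_s$. For $d=2$ and $N=5$ this is the classical smooth
model of a Kummer surface.

\medskip
We say that $X\subset\mathbb P^N$ \emph{satisfies} $(*)$ if $n\ge2$,
$k\ge m\ge2$, and
\begin{itemize}
\item[(a)] $X$ satisfies a Laplace equation of order $m$;
\item[(b)] $N+1=r_k-r_{k-m}$;
\item[(c)] $\Osc^k_x(X)=\mathbb P^N$ for every $x\in X$.
\end{itemize}

\begin{thm}\label{main}
A smooth projective variety $X\subset\mathbb P^N$ satisfies $(*)$ if and only
if it is projectively equivalent to one of the varieties $X_{q,k}$ of Example
1, with $\deg q=m$.
\end{thm}

The assumption $n\ge2$ is needed, since every non-degenerate curve in
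$\mathbb P^{m-1}$ satisfies (a), (b) and (c) for large $k$. The ``if'' part
is contained in Example 1. The converse is proved in Section \ref{proof}.

We begin by recalling how the spaces $F_{i,x}$ are related by differentiation
(cf.\ \cite{GH,MP}). Set $\mathcal K_0=V_X$ and $\mathcal K_i=\ker j_{i-1}$
for $i\ge1$, so that $j_i(\mathcal K_i)\subseteq S^i\Omega\otimes\mathcal L$.
Let $\nabla$ be the trivial connection on $V_X$. If $s$ is a local section of
$\mathcal K_i$, $i\ge1$, and $v$ is a local vector field, then
\begin{equation}\label{deriv}
\nabla_vs\in\mathcal K_{i-1}\qquad\text{and}\qquad
j_{i-1}(\nabla_vs)=-v\cdot j_i(s).
\end{equation}
Indeed, write $s=\sum f_a\,s_a$, with $s_a\in V$ and $f_a$ functions. In local
coordinates we have $\sum f_a(x)s_a(y)=\varphi_x(y-x)+O(|y-x|^{i+1})$, where
$\varphi=j_i(s)$, and it is enough to differentiate with respect to $x$.

\begin{thm}\label{sequence}
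Assume $(*)$. There are a line bundle $\mathcal M$ and a differential
operator $D\colon\mathcal L\to\mathcal M$ of order $m$, killing $V$, whose
prolongation gives an exact sequence
\begin{equation}\label{exact}
0\to V_X\xrightarrow{\,j_k\,}\mathcal P^k_X(\mathcal L)\to
\mathcal P^{k-m}_X(\mathcal M)\to0 .
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{bound}, at a general point $j_{m-1}$ is surjective and $j_m$
has corank one. The kernel of $j_m^\vee$ is thus a saturated subsheaf of rank
one of $\mathcal P^m_X(\mathcal L)^\vee$, hence a line bundle
$\mathcal M^{-1}$. The dual map $\mathcal P^m_X(\mathcal L)\to\mathcal M$ is
surjective outside codimension two. It is an operator $D$ of order $m$ that
kills $V$, and its symbol $\sigma$ is not identically zero.

We first show that $\sigma$ does not vanish on a divisor. Let $\sigma'$ be
obtained from $\sigma$ by removing the divisorial part of its zero scheme.
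Let $X^\circ$ be the open set where $\sigma'\ne0$ and
$\mathcal P^m_X(\mathcal L)\to\mathcal M$ is surjective. Its complement has
codimension at least two. On $X^\circ$, the kernel $\mathcal F_i$ of
$\sigma'$ is a subbundle of $S^i\Omega\otimes\mathcal L$. It contains
$j_i(\mathcal K_i)$, since it does so generically. We claim that
\begin{equation}\label{claim}
j_i(\mathcal K_i)=\mathcal F_i\quad\text{on }X^\circ,\qquad 0\le i\le k.
\end{equation}
By (c), $j_k$ identifies $V_X$ with a subbundle of
$\mathcal P^k_X(\mathcal L)$. This subbundle contains $\mathcal F_k$
generically, by Lemma \ref{bound}, and therefore on all of $X^\circ$. This
proves (\ref{claim}) for $i=k$. Assume it for some $i\ge1$, and let
$x\in X^\circ$. As $n\ge2$, there is a nonzero $v\in T_x$ that does not divide
$\sigma'_x$. Multiplication by $v$ is injective on $\Sym T_x/(\sigma'_x)$, so
$v$ maps the fiber of $\mathcal F_i$ at $x$ onto that of $\mathcal F_{i-1}$.
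Now (\ref{deriv}) and Nakayama's lemma give (\ref{claim}) for $i-1$.

For $i<m$ we have $\mathcal F_i=S^i\Omega\otimes\mathcal L$, so (\ref{claim})
shows that $j_{m-1}$ is surjective on $X^\circ$. If $\sigma_x=0$ at a point
$x\in X^\circ$, then $D$ induces a nonzero linear form on the $(m-1)$-jets at
$x$ that vanishes on the image of $V$, which is impossible. Thus $\sigma$ has
no zeros on $X^\circ$.

The prolongation
$\mathcal P^k_X(\mathcal L)\to\mathcal P^{k-m}_X(\mathcal M)$ sends the
$k$-jet of $s$ to the $(k-m)$-jet of $Ds$. On the graded pieces
$S^i\Omega\otimes\mathcal L$ it acts by $\sigma$, so it is surjective on
$X^\circ$. It kills $V_X$, and by (b) the induced map
$\mathcal P^k_X(\mathcal L)/V_X\to\mathcal P^{k-m}_X(\mathcal M)$ is a map of
vector bundles of the same rank. Its determinant has no zeros on $X^\circ$,
hence none on $X$.
\end{proof}

From now on $\sigma$ denotes the symbol of $D$. We shall use the following
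consequence of (\ref{exact}), valid at every point $x\in X$:
\begin{equation}\label{top}
\text{if }\varphi\in S^k\Omega_x\otimes\mathcal L_x\text{ and }
\sigma_x\cdot\varphi=0,\text{ then }\varphi\in j_{k,x}(V).
\end{equation}

Let $\mathcal A=\mathcal P^1_X(\mathcal L)^\vee\otimes\mathcal L$ be the
Atiyah algebra of $\mathcal L$, i.\,e., the sheaf of operators
$\mathcal L\to\mathcal L$ of order at most one. It is an extension
\[
0\to\mathcal O_X\to\mathcal A\to T\to0.
\]
In rational cohomology, set
\[
H=\tfrac1kL,\qquad B=K+(n+1)H,\qquad
\tau=\big[\ch(\mathcal A^\vee)\,e^H\big]_2 ,
\]
where the subscript denotes the part in $H^4(X,\mathbb Q)$.

\begin{prp}\label{chern}
Assume $(*)$. There is a rational number $\gamma>1$, depending only on $n$,
$k$ and $m$, such that
\begin{equation}\label{identity}
2\tau=\frac{1+n\gamma}{n+1}\,B^2 .
\end{equation}
Moreover, if $B=0$ then $c_1(\mathcal M)=(k-m)H$.
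\end{prp}

\begin{proof}
Write the Chern roots of $\mathcal A^\vee$ as $\frac K{n+1}+x_j$, with
$j=0,\dots,n$. Then $\sum x_j=0$. With $p=\sum x_j^2$ we have
\begin{equation}\label{taup}
2\tau=\frac{B^2}{n+1}+p.
\end{equation}
For a line bundle $\mathcal G$, the bundles $\mathcal P^i_X(\mathcal G)$ and
$S^i\mathcal A^\vee\otimes\mathcal G$ have filtrations with the same graded
pieces. So the Chern roots of $\mathcal P^i_X(\mathcal G)$ are
$g+\sum\beta_jx_j$, where $g=c_1(\mathcal G)+\frac i{n+1}K$ and
$\beta\in\mathbb N^{n+1}$ runs over the multi-indices with $|\beta|=i$. Their
sum is $r_ig$, and the sum of their squares is $r_ig^2+t_ip$, where
\[
t_i=\sum_{|\beta|=i}(\beta_0^2-\beta_0\beta_1)=\binom{n+i+1}{n+2}.
\]
The last equality holds because the generating function of the sum is
$\big(z(1+z)-z^2\big)/(1-z)^{n+3}$.

Put $a=L+\frac k{n+1}K=\frac k{n+1}B$ and
$a'=c_1(\mathcal M)+\frac{k-m}{n+1}K$. The sequence (\ref{exact}) gives
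\[
r_ka=r_{k-m}a',\qquad r_ka^2+t_kp=r_{k-m}a'^2+t_{k-m}p .
\]
The first equation proves the last assertion. Eliminating $a'$, we get
\[
(t_k-t_{k-m})\,p=r_k^2\Big(\frac1{r_{k-m}}-\frac1{r_k}\Big)a^2 .
\]
Set $u_i=ir_i$. For $i\ge1$ we have $t_i-t_{i-1}=u_i/(n+1)$ and
$1/r_{i-1}-1/r_i=n/u_i$. Hence
\[
p=\frac{n\gamma}{n+1}B^2,\qquad
\gamma=\frac{\sum_{i=k-m+1}^k u_k^2/u_i}{\sum_{i=k-m+1}^k u_i}.
\]
Since $0<u_i<u_k$ for $1\le i<k$, and $m\ge2$, we have $\gamma>1$. Now use
(\ref{taup}).
\end{proof}

\section{Rational curves and slopes}\label{slopes}

Throughout this section $X$ satisfies $(*)$.

\begin{prp}\label{nef}
If $X$ is not isomorphic to $\mathbb P^n$, then $K+nH$ is nef.
\end{prp}

\begin{proof}
Let $C\subset X$ be a rational curve with $L\cdot C<k$, and let
$\nu\colon\mathbb P^1\to X$ be its normalization. We show that
$-K\cdot C\ge n+1$.

Let $x$ be a general point of $C$, and let $v$ be a nonzero tangent vector to
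$C$ at $x$. No section of $\nu^*\mathcal L$ has a zero of order exactly $k$.
So (\ref{top}) shows that every form of degree $k$ killed by $\sigma_x$
vanishes at $v$. Dually, $v^k\in\sigma_x\,S^{k-m}T_x$, and therefore
$\sigma_x$ is proportional to $v^m$. Let $\mathcal N$ be the kernel of
$\nu^*\Omega\to\Omega_{\mathbb P^1}$, a subbundle of rank $n-1$. Then
$\sigma$ kills $S^k\mathcal N\otimes\nu^*\mathcal L$, so by (\ref{top}) this
bundle is contained in $V\otimes\mathcal O_{\mathbb P^1}$. Each summand
$\mathcal O(b)$ of $\mathcal N$ thus satisfies $kb+L\cdot C\le0$, whence
$b\le-1$. It follows that $K\cdot C\le-(n-1)-2$, as wanted.

By the cone theorem \cite{Mo}, it suffices to check that $K+nH$ is
nonnegative on each $K$-negative extremal ray. Such a ray contains rational
curves, and its length, the minimum of $-K\cdot C$ over them, is at most
$n+1$. A nontrivial fiber of the contraction of a ray of length $l$ has
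dimension at least $l-1$ \cite[Theorem 1.1]{W}. So if $l=n+1$, then $X$ is
Fano of Picard number one and all its rational curves satisfy
$-K\cdot C\ge n+1$. This characterizes $\mathbb P^n$ \cite{CMS}. Hence each
ray contains a rational curve $C$ with $-K\cdot C\le n$. By the first part
$H\cdot C\ge1$, so $(K+nH)\cdot C\ge0$.
\end{proof}

Let $\alpha$ be a product of $n-1$ ample $\mathbb Q$-divisor classes. For a
torsion free sheaf $\mathcal G$, set $\deg\mathcal G=c_1(\mathcal G)\cdot\alpha$
and $\mu(\mathcal G)=\deg\mathcal G/\rk\mathcal G$. These numbers depend only
on the restriction of $\mathcal G$ to an open set whose complement has
codimension at least two.

In the next proof, the integrability of the destabilizing subsheaf is the
standard argument of Miyaoka. Comparing sections with their jets along the
leaves is a method familiar from \cite{BM,Bo}.

\begin{prp}\label{slope}
Suppose that $K+nH$ is nef. Then every nonzero subsheaf of $\mathcal A$ has
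slope at most $h:=H\cdot\alpha$.
\end{prp}

\begin{proof}
Suppose not, and let $\mathcal S\subseteq\mathcal A$ be the maximal
destabilizing subsheaf. It is saturated and semistable, of slope $\mu>h>0$,
and all nonzero subsheaves of $\mathcal A/\mathcal S$ have slope less than
$\mu$. The commutator induces an $\mathcal O_X$-linear map
$\bigwedge^2\mathcal S\to\mathcal A/\mathcal S$. Modulo torsion, its source is
zero or semistable of slope $2\mu$, so the map vanishes. Thus $\mathcal S$ is
closed under commutators. Let $X'$ be the open set where $\mathcal S$ is a
subbundle of $\mathcal A$; its complement has codimension at least two.

Let $\mathcal T\subseteq T$ be the image of $\mathcal S$, and let $\rho$ be
its rank. Since $\mathcal S$ is saturated, $\mathcal S\cap\mathcal O_X$ is
either $0$ or $\mathcal O_X$. In both cases $\rho\ge1$ and
\[
\deg\mathcal T=\deg\mathcal S>\rho h.
\]
Fix a general point $x$. Near $x$ the sheaf $\mathcal T$ defines a foliation.
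Let $\Lambda$ be the germ of its leaf through $x$.

\smallskip
\emph{Step 1: the symbol $\sigma_x$ does not lie in $S^m\mathcal T_x$.}
Suppose it does, and let $\mathcal N\subset\Omega$ be the annihilator of
$\mathcal T$. Then $\sigma$ kills $S^k\mathcal N\otimes\mathcal L$. By
(\ref{top}), this sheaf embeds in $V_X$ outside codimension two. Hence
$\deg\mathcal N\le-(n-\rho)h$, which is also true if $\rho=n$. But then
\[
K\cdot\alpha\le\deg\mathcal N-\deg\mathcal T<-nh,
\]
although $K+nH$ is nef.

\smallskip
\emph{Step 2: for every $e\ge0$, the space $H^0(X,\mathcal L^e)$ generates
the $ek$-jets of $\mathcal L^e|_\Lambda$ at $x$.}
Any factor in $\Sym T_x$ of a nonzero element of $\Sym\mathcal T_x$ lies in
$\Sym\mathcal T_x$. By Step 1, the map
$\Sym\mathcal T_x\to\Sym T_x/(\sigma_x)$ is therefore injective. Dualizing
and using Lemma \ref{bound}, we see that $F_{i,x}$ maps onto
$S^i\mathcal T_x^\vee\otimes\mathcal L_x$ for $i\le k$. So every nonzero form
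of degree at most $k$ on $\mathcal T_x$ is the initial form of the
restriction to $\Lambda$ of a section in $V$. A monomial of degree at most
$ek$ is a product of $e$ monomials of degree at most $k$, and the assertion
follows.

\smallskip
\emph{Step 3: the case $\mathcal O_X\subset\mathcal S$.}
On $X'$, let $\mathcal D$ be the $\mathcal O_X$-module of operators
$\mathcal L\to\mathcal L$ spanned by the products of at most $k$ sections of
$\mathcal S$. Since $\mathcal S$ is closed under commutators, $\mathcal D$ is
a vector bundle, filtered by the order, with graded pieces $S^i\mathcal T$ for
$0\le i\le k$. The monomials of degree at most $k$ in $\rho$ variables have
mean degree $\rho k/(\rho+1)$, so
\[
\mu(\mathcal D)=\frac{\rho k}{\rho+1}\,\mu(\mathcal T)=k\mu .
\]
The fiber of $\mathcal D\otimes\mathcal L^{-1}$ at $x$ is dual to the space
of $k$-jets of $\mathcal L|_\Lambda$. By the proof of Step 2, the evaluation
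map $\mathcal D\to V^\vee\otimes\mathcal L$ is injective at $x$. Hence
$k\mu\le L\cdot\alpha=kh$, a contradiction.

\smallskip
\emph{Step 4: the case $\mathcal S\cap\mathcal O_X=0$.}
Here we use all powers of $\mathcal L$ at the same time. Let $\widehat X$ be
the complement of the zero section in $\mathcal L^{-1}$. Then $\mathcal A$ is
the sheaf of $\mathbb C^*$-invariant vector fields on $\widehat X$, and the
sections of $\mathcal L^e$ are the homogeneous functions of degree $e$. On
$X'$, let $\mathcal U_i$ be the $\mathcal O_X$-module of invariant
differential operators on $\widehat X$ spanned by the products of at most $i$
sections of $\mathcal S$, the empty product included. It is a vector bundle
with graded pieces $\mathcal O_X,\mathcal S,\dots,S^i\mathcal S$. Set
$b_i=\rk S^i\mathcal S$.

Choose $\widehat x\in\widehat X$ over $x$. Since $\mathcal S\to T$ is
injective at $x$, the germ $\widehat\Lambda$ of the leaf of $\mathcal S$
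through $\widehat x$ maps isomorphically onto $\Lambda$. Let $J_i$ be the
space of $i$-jets of functions on $\widehat\Lambda$ at $\widehat x$. It is
dual to the fiber of $\mathcal U_i$ at $x$, and by Step 2 the map
$H^0(X,\mathcal L^e)\to J_{ek}$ is surjective.

We choose subspaces $W_e\subseteq H^0(X,\mathcal L^e)$ inductively, starting
with $W_0=\mathbb C$, so that
\[
W_0\oplus\dots\oplus W_e\to J_{ek}
\]
is an isomorphism for every $e$. This is possible because
$W_0\oplus\dots\oplus W_{e-1}$ injects into $J_{(e-1)k}$, hence into
$J_{ek}$. The dimension of $W_e$ is the sum of the $b_i$ with
$\lceil i/k\rceil=e$. For each $d$, the evaluation map
\[
\mathcal U_{dk}\to\bigoplus_{e=0}^d W_e^\vee\otimes\mathcal L^e
\]
is $\mathcal O_X$-linear and is an isomorphism at $x$. Comparing the degrees
of the two sides, we obtain
\[
\mu\sum_{i=0}^{dk}i\,b_i\ \le\ kh\sum_{i=0}^{dk}\lceil i/k\rceil\,b_i
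\ \le\ h\sum_{i=0}^{dk}(i+k)\,b_i .
\]
The quotient $\sum ib_i/\sum b_i=\rho dk/(\rho+1)$ tends to infinity with
$d$. So $\mu\le h$, again a contradiction.
\end{proof}

\section{Proof of the classification}\label{proof}

We need Bogomolov's inequality in the following form (see \cite{Mi} or
\cite[Theorem 3.2]{La}). If $A_1,\dots,A_{n-1}$ are ample and $\mathcal E$ is
a torsion free sheaf, semistable with respect to $A_1\cdots A_{n-1}$, then
\begin{equation}\label{bogomolov}
\big(c_1(\mathcal E)^2-2\rk(\mathcal E)\ch_2(\mathcal E)\big)\cdot
A_2\cdots A_{n-1}\ge0 .
\end{equation}
The class in parentheses does not change if $\ch(\mathcal E)$ is multiplied
by $e^H$.

\begin{proof}[Proof of Theorem \ref{main}]
Assume $(*)$, and suppose that $X$ is not isomorphic to $\mathbb P^n$. By
Proposition \ref{nef}, $K+nH$ is nef, so $B$ is ample. Take
$\alpha=B\cdot H^{n-2}$. Let $\mathcal E_j$ be the graded pieces of the
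Harder--Narasimhan filtration of $\mathcal A^\vee$, let $\rho_j$ be their
ranks, and set $B_j=c_1(\mathcal E_j)+\rho_jH$. Then $\sum B_j=B$.
Proposition \ref{slope} gives $\mu(\mathcal E_j)\ge-H\cdot\alpha$, that is,
$B_j\cdot\alpha\ge0$. Using (\ref{bogomolov}), the Hodge index theorem and
this nonnegativity, in that order, we find
\[
2\tau\cdot H^{n-2}\ \le\ \sum_j\frac{B_j^2\cdot H^{n-2}}{\rho_j}
\ \le\ \sum_j\frac{(B_j\cdot\alpha)^2}{\rho_j\,B\cdot\alpha}
\ \le\ B\cdot\alpha=B^2\cdot H^{n-2}.
\]
This contradicts (\ref{identity}), because $\gamma>1$ and
$B^2\cdot H^{n-2}>0$.

Hence $X=\mathbb P^n=\mathbb P(U)$. By the Euler sequence, $\mathcal A^\vee$
has the Chern character of $\mathcal O(-1)^{\oplus(n+1)}$, so
$2\tau=B^2/(n+1)$. Now (\ref{identity}) gives $B^2=0$, and $B=0$ since
$n\ge2$. Therefore $\mathcal L=\mathcal O(k)$, and $\mathcal M=\mathcal O(k-m)$
by Proposition \ref{chern}.

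Taking the partial derivatives of order $m$ of a homogeneous function of
degree $k$ defines a map
\[
\mathcal P^m_{\mathbb P^n}(\mathcal O(k))\to S^mU\otimes\mathcal O(k-m).
\]
As $m\le k$, Euler's formula shows that it is injective on every fiber. The
two bundles have the same rank, so it is an isomorphism. Thus every operator
$\mathcal O(k)\to\mathcal O(k-m)$ of order $m$ is $q(\partial)$ for some
nonzero $q\in S^mU^\vee$. Applied to $D$, this gives $V\subseteq V_q$, and by
(b) the two spaces have the same dimension.
\end{proof}

\section{The case $m=2$: harmonic polynomials}

A quadratic form of rank at most $2$ is a product $\ell\ell'$, so it divides
$\ell^{k-1}\ell'$. A quadratic form of higher rank has no linear factor. By
Example 1, Theorem \ref{main} takes the following form.

\begin{cor}\label{harmonic}
Let $n,k\ge2$ and $N+1=\binom{n+k}n-\binom{n+k-2}n$. Up to projective
equivalence, the smooth $n$-folds in $\mathbb P^N$ that satisfy a Laplace
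equation of order two and have $\Osc^k_x=\mathbb P^N$ at every point are the
images of $\mathbb P^n$ under the forms $f$ of degree $k$ such that
\[
\frac{\partial^2f}{\partial x_0^2}+\dots+\frac{\partial^2f}{\partial x_s^2}=0,
\]
for some fixed $s$ with $2\le s\le n$. They have no flexes of any order.
\end{cor}

For $k=2$ the equation exists for dimension reasons: $j_1$ is surjective,
while $j_2$ cannot be. So we get:

\begin{cor}
Let $X\subset\mathbb P^N$ be smooth of dimension $n\ge2$, with
$N=\frac12n(n+3)-1$. If $\Osc^2_x(X)=\mathbb P^N$ for all $x$, then $X$ is an
isomorphic projection of the quadratic Veronese variety from a point. In
particular, the projected Veronese surface is the only smooth surface in
$\mathbb P^4$ with this property.
\end{cor}

\section{The case $n=m=2$: surfaces without flexes}

Let $S_k\subset\mathbb P^{2k}$, $k\ge2$, be the plane embedded by the harmonic
polynomials of degree $k$ in three variables. It has degree $k^2$, and it is
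the classical surface of $k$th powers of binary quadratic forms.

We use the theorem of \cite{BPT}: if $k\ge2$ and
$X\subset\mathbb P^{2k+1}$ is a smooth non-degenerate surface with
$\dim\Osc^i_x(X)=2i$ for all $x$ and all $i\le k$, then $X$ is the balanced
rational normal scroll of degree $2k$.

\begin{thm}\label{surfaces}
Let $X\subset\mathbb P^N$, $N\ge4$, be a smooth non-degenerate surface
satisfying a Laplace equation of order two. Then $X$ has no flexes if and
only if, up to projective equivalence, either
\begin{enumerate}
\item $N=2k$ and $X=S_k$, or
\item $N=2k+1$ and $X$ is $\mathbb P^1\times\mathbb P^1$ embedded by
$\mathcal O(1,k)$.
\end{enumerate}
\end{thm}

\begin{proof}
The first surface has no flexes by Example 1. The second has none because a
group of projective transformations acts transitively on it.

Conversely, suppose that every $j_i$ has constant rank. Then the
$\mathcal K_i$ are subbundles of $V_X$, and $\mathcal K_i/\mathcal K_{i+1}$
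is the subbundle of $S^i\Omega\otimes\mathcal L$ with fibers $F_{i,x}$. Let
$f_i$ be its rank. We have $f_0=1$, $f_1=2$ and $\sum f_i=N+1$, and $f_i\le2$
by the proof of Lemma \ref{bound}. By (\ref{deriv}), the partial derivatives
of a form in $F_{i+1,x}$ lie in $F_{i,x}$. So $f_i=0$ implies $f_{i+1}=0$.

We claim that $f_i=1$, with $i\ge2$, also implies $f_{i+1}=0$. Otherwise, the
two partial derivatives of a nonzero form in $F_{i+1,x}$ are linearly
dependent, so this form is a power $\omega^{i+1}$ of a linear form, and
$\omega^i$ spans $F_{i,x}$. Thus there is a line subbundle
$\mathcal N\subset\Omega$ such that
\[
\mathcal K_i/\mathcal K_{i+1}=\mathcal N^i\otimes\mathcal L,\qquad
\mathcal K_{i+1}/\mathcal K_{i+2}=\mathcal N^{i+1}\otimes\mathcal L .
\]
The subbundles $\mathcal K_{i+1}\subset\mathcal K_i$ of $V_X$ define a
morphism from $X$ to a flag variety. By (\ref{deriv}), the kernel of its
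differential is the annihilator of $\mathcal N$, so its image is a curve. Let
$C$ be a component of a general fiber. Then $\mathcal N|_C$ is the conormal
bundle of $C$, which is trivial, and $\mathcal K_i/\mathcal K_{i+1}$ is
trivial on $C$ as well. Hence $L\cdot C=0$, which is absurd.

So the nonzero $f_i$ form the sequence $(1,2,\dots,2)$ or $(1,2,\dots,2,1)$.
The number $k$ of entries equal to $2$ is at least two, since $N\ge4$. In the
first case $N=2k$ and Corollary \ref{harmonic} gives $X=S_k$. In the second
case $N=2k+1$ and \cite{BPT} applies.
\end{proof}

\noindent{\it Remark.} In even dimension the condition on the $k$th
osculating spaces cannot be dropped. Let $d>k\ge3$. The secant variety of
$S_d\subset\mathbb P^{2d}$ has dimension at most $5$, and the union of its
$(k-1)$th osculating spaces has dimension at most $2k$. The center of a
general projection to $\mathbb P^{2k}$ misses both. The image is therefore a
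smooth surface of degree $d^2$, isomorphic to $\mathbb P^2$, that satisfies a
Laplace equation and has $\dim\Osc^i_x=2i$ for all $x$ and all $i\le k-1$.
Unlike those of \cite{L,LM}, these counterexamples to the even case of the
conjecture in \cite{PT} are not scrolls.

\end{document}
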